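\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pex}{\psi_{\mathrm{exact}}}
\newcommand{\pap}{\psi_{\mathrm{approx}}}
\newcommand{\pred}{\psi_{\mathrm{red}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A Short Proof of the Fock Space Approximation]
{Large Boson Systems with Attractive Interaction:
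A Short Proof of the Fock Space Approximation in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bosons in $\R^3$ with pair interaction $N^{3\beta-1}v(N^\beta x)$,
where $0<\beta<\frac12$ and $v\in C_c^\infty(\R^3)$ may change sign.
We give a short proof of J.~Chong's theorem that the Hartree evolution,
corrected by pair excitations, approximates the exact evolution in Fock space
norm. The cubic and quartic error terms are written as products of two
operators, and a smoothing estimate for one of them controls every term of the
Dyson expansion. The resulting error bound is $CN^{\beta-1/2}$, uniformly for
$0\le t\le N^{1-2\beta}$. It has no $\varepsilon$ loss and requires no
smoothness of the initial pair excitation. As an application, we derive the
focusing cubic nonlinear Schr\"odinger equation (NLS) for $0<\beta<\frac12$.
\end{abstract}

\maketitle

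\section{Introduction}

At very low temperature, most particles of a dilute Bose gas share a single
quantum state, the condensate. After the trap holding the gas is switched off,
the condensate follows a nonlinear one-body equation, while collisions expel
particles from it in pairs. The one-body equation is enough to predict reduced
density matrices; see for instance \cite{ESY,RS,Pickl}. To approximate the
many-body state in norm, one must also follow the pairs.

The model we consider is the $N$-body Schr\"odinger equation
\begin{equation}\label{Nbody}
 i\partial_t\Psi_N=\Big(-\sum_{j=1}^N\Delta_{x_j}
 +\frac1N\sum_{i<j}v_N(x_i-x_j)\Big)\Psi_N,
 \qquad v_N(x)=N^{3\beta}v(N^\beta x),
\end{equation}
together with its extension to Fock space. As usual, the pair potential $v$ is
real and even. Norm approximations in Fock space go back to Hepp \cite{Hepp}
and Ginibre and Velo \cite{GV}. Their formulation through a pair excitation
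function is due to Grillakis, Machedon and Margetis \cite{GMM}. For repulsive
interactions, Grillakis and Machedon \cite{GM1} treated $\beta<\frac13$ and Kuz
\cite{Kuz} treated $\beta<\frac12$. Chong \cite{Chong} removed the sign
condition for condensates that are small in $\dot H^{1/2}$, and covered
coherent initial states for all $\beta<\frac12$.

The purpose of this article is to give a short proof of Chong's theorem. Once
the condensate and the pairs are factored out, the generator of the remaining
dynamics has the form
\[
 R^*JS+S^*JR+\tfrac12R^*JR ,
\]
where $J$ is the sign of the potential, $S$ is of order one, and $R$
annihilates two nearby particles. We split $R$ into two pieces. One has size
$N^{\beta-1/2}$, which is the desired rate. The other is too large by a factor
$N^{\beta/2}$ at a fixed time, but after integration in time it is smaller than
necessary by the same factor. The two factors cancel at each step of the Dyson
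expansion.

\section{Earlier Results and Main Statements}

\subsection{Background and Earlier Results}
Let $\F$ be the bosonic Fock space over $L^2(\R^3)$, with vacuum $\Omega$,
creation and annihilation operators $a_x^*,a_x$, and number operator $\cN$. We
write $a^*(f)=\int f(x)a_x^*\,dx$, and $d\Gamma(h)$ for the second quantization
of $h$. For $\phi\in L^2(\R^3)$ and symmetric $k\in L^2(\R^6)$, put
\begin{gather*}
 \mathcal H=d\Gamma(\Delta)-\frac1{2N}\int v_N(x-y)\,a_x^*a_y^*a_xa_y\,dxdy,\\
 \mathcal A(\phi)=\int\big(\bar\phi(x)a_x-\phi(x)a_x^*\big)dx,\qquad
 \mathcal B(k)=\frac12\int\big(\bar k(x,y)a_xa_y-k(x,y)a_x^*a_y^*\big)dxdy .
\end{gather*}
The states to be compared are
\[
 \pex(t)=e^{it\mathcal H}e^{-\sqrt N\mathcal A(\phi_0)}e^{-\mathcal B(k_0)}\Omega,
 \qquad
 \pap(t)=e^{iN\chi(t)}e^{-\sqrt N\mathcal A(\phi(t))}e^{-\mathcal B(k(t))}\Omega,
\]
where $\chi$ is a real phase. Coherent initial data correspond to $k_0=0$.

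We identify operators on $L^2(\R^3)$ with their kernels, so that products of
kernels are compositions and $\nm{\cdot}_2$ is the Hilbert--Schmidt norm. Let
\begin{gather*}
 \sh(k)=k+\tfrac1{3!}k\bar kk+\cdots,\qquad \ch(k)=1+\tfrac1{2!}\bar kk+\cdots,\\
 \sigma=\tfrac12\sh(2k),\qquad \gamma=\tfrac12\big(\overline{\ch(2k)}-1\big),
 \qquad K(x,y)=v_N(x-y)\phi(x)\phi(y),\\
 h=-\Delta+V,\qquad Vf=(v_N*|\phi|^2)f+\big(v_N*(\bar\phi f)\big)\phi .
\end{gather*}
The fields $\phi$ and $k$ start from $\phi_0$ and $k_0$ and obey the uncoupled
system of \cite{GM1,Kuz,Chong}. With $\mathcal B$ normalized as in \cite{Kuz},
as it is here, this system reads
\begin{subequations}\label{system}
\begin{align}
 i\partial_t\phi&=-\Delta\phi+(v_N*|\phi|^2)\phi,\label{hartree}\\
 i\partial_t\sigma&=h\sigma+\sigma h^T+K+K\bar\gamma+\gamma K,\label{eq-sigma}\\
 i\partial_t\gamma&=[h,\gamma]+K\bar\sigma-\sigma\bar K.\label{eq-gamma}
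\end{align}
\end{subequations}
Solutions are understood to be continuous in $L^2$ and to satisfy Duhamel's
formula. The main theorem of \cite{Chong} is the following.

\begin{theorem}[Chong]\label{thm-chong}
Let $v\in C_c^\infty(\R^3)$, $\varepsilon>0$ and
$0<\beta<\frac1{2(1+\varepsilon)}$. Let $\phi_0\in W^{m,1}(\R^3)$ with $m$
large and $\nm{\phi_0}_2=1$, and let $k_0$ be zero or, more generally, smooth.
Suppose that $\nm{\phi_0}_{\dot H^{1/2}}$ is small depending on $v$, or that
$v\ge0$. Then, for a suitable phase,
\[
 \nm{\pex(t)-\pap(t)}_\F\lesssim_\varepsilon N^{-\frac12+\beta(1+\varepsilon)}+P_N(t),
\]
where $P_N$ is a polynomial of degree at most two which is
$o(N^{-\frac12+\beta(1+\varepsilon)})$ on each bounded time interval.
\end{theorem}

The proof in \cite{Chong} puts the reduced Hamiltonian in normal order and
sorts the resulting terms, several dozen in all, into regular and singular
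ones. Their estimates use pointwise decay of $\phi$ and its derivatives,
Sobolev and collapsing estimates for $\sh(2k)$, and the Strichartz estimates on
Fock space of \cite{GM2}.

A shorter route to the range $\beta<\frac12$ was found by Nam and
Napi\'orkowski \cite{NN}, using a many-body kinetic energy estimate. Their
theorem concerns $N$-particle states and repulsive potentials, and its rate in
norm, $N^{(2\beta-1+\varepsilon)/4}$, is essentially the square root of the one
above. For $\beta=0$ and repulsive potentials, Nam, Rademacher and Soffer
\cite{NRS} obtained a bound valid uniformly for all times from dispersive
estimates for the Bogoliubov flow.

\subsection{Main Statements}

\begin{theorem}\label{main}
Let $v\in C_c^\infty(\R^3)$ and $0<\beta<\frac12$. Let $\phi$ and $k$ solve
\eqref{system} with $\phi_0\in H^2\cap L^1(\R^3)$, $\nm{\phi_0}_2=1$, and
symmetric $k_0\in L^2(\R^6)$. Assume one of the following:
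\begin{enumerate}
\item[(i)] $\nm{\phi_0}_{\dot H^{1/2}}$ is sufficiently small, depending only on $v$;
\item[(ii)] $\int v\ge0$.
\end{enumerate}
Then there is a real phase $\chi$ such that, for all $N\ge1$ and $t\ge0$,
\begin{equation}\label{main-est}
 \nm{\pex(t)-\pap(t)}_\F\le CN^{\beta-\frac12}+2N^{2\beta-1}t .
\end{equation}
The constant $C$ depends only on $v$, $\beta$, $\phi_0$ and an upper bound for
$\nm{k_0}_2$.
\end{theorem}

\begin{remark}
Since $W^{4,1}\subset H^2\cap L^1$, Theorem \ref{thm-chong} follows, with
$P_N(t)=2N^{2\beta-1}t$. The factor $N^{\beta\varepsilon}$ and the smoothness
of $k_0$ are not needed, and $v\ge0$ is relaxed to $\int v\ge0$.
\end{remark}

\begin{remark}
Several ideas in the proof are borrowed. The Dyson expansion around the
quadratic dynamics is due to Ginibre and Velo \cite{GV2}; an $N$-particle
version, for $\beta<\frac1{12}$ in three dimensions, is in \cite{BPPS}.
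Strichartz estimates in the variable $x-y$, followed by finitely many
iterations and one energy estimate, are used in \cite{Kuz,GM2,Chong}. Factoring
a perturbation and estimating the factors in $L^2_t$ is Kato's method of smooth
perturbations \cite{Kato}, and the cubic term is controlled by means of the
quartic one in \cite{NN}. Our contribution is Lemmas \ref{lem-factors} and
\ref{lem-step}. They close the iteration at the full rate without expanding the
generator, and without estimating any spatial derivative of the pair excitation
or of the many-body state.
\end{remark}

The same expansion connects \eqref{Nbody} with the cubic NLS
\begin{equation}\label{nls}
 i\partial_tu=-\Delta u+g|u|^2u,\qquad u(0)=\phi_0,\qquad g=\int v ,
\end{equation}
which is focusing when $g<0$.

\begin{theorem}[Factorized initial data]\label{thm-nls}
Let $v$, $\beta$ and $\phi_0$ be as in Theorem \ref{main}. Let
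$\gamma_N^{(1)}(t)$ be the one-particle density matrix, of trace one, of the
solution of \eqref{Nbody} with $\Psi_N(0)=\phi_0^{\otimes N}$. Then, for all
$t\ge0$,
\[
 \Tr\big|\gamma_N^{(1)}(t)-|u(t)\rangle\langle u(t)|\big|
 \le C\big(N^{-\frac14}+N^{-\beta}\big)+2N^{2\beta-1}t .
\]
\end{theorem}

\begin{remark}
The derivation of \eqref{nls} in \cite{Chong} covers $\beta<\frac13$. For
$\beta<\frac16$, that paper also deduces a bound uniform for all times from
Pickl's theorem \cite{Pickl}. That bound is independent of the Fock space
estimate, and we do not reprove it.
\end{remark}

Throughout the proofs we write
\[
 \lambda=N^\beta,\qquad \delta=N^{\beta-\frac12},
 \qquad\text{so that}\qquad \nm{v_N}_p=\lambda^{3-3/p}\nm{v}_p .
\]
Implicit constants never depend on $N$ or $t$. Time norms are taken over
$[0,\infty)$ unless an interval is specified. The left sides in Theorems
\ref{main} and \ref{thm-nls} are at most $2$, so we may assume that $N$ is
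large, and we need to prove these theorems only for $t\le\delta^{-2}$.

\section{Estimates for the Solution to the Hartree Equation}

The goal of this section is the following bound.

\begin{prop}\label{prop-phi}
Let $\omega(t)=\nm{\phi(t)}_\infty$. For large $N$,
\[
 \nm{\omega}_{L^1_t}+\nm{\omega}_{L^\infty_t}+\nm{\partial_t\phi}_{L^\infty_tL^2}\lesssim1 .
\]
\end{prop}

Call $(q,r)$ admissible if $q\ge2$ and $\frac2q+\frac3r=\frac32$, and let
$\nm{\cdot}_{S^0}$ be the supremum of the admissible $L^q_tL^r$ norms. On an
interval starting at $t_0$, the Strichartz estimates \cite{KT} state that
\begin{equation}\label{strichartz}
 \nm{f}_{S^0}\lesssim\nm{f(t_0)}_2+\nm{(i\partial_t+\Delta)f}_{L^{q'}_tL^{r'}}
 \qquad\text{for admissible }(q,r).
\end{equation}

\subsection{Uniform in $N$ Space-Time Bounds}
We handle cases (i) and (ii) together by comparing $\phi$ with the solution $u$
of \eqref{nls}; see \cite{CH} for a comparison of this kind in the defocusing
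case. Set
\[
 \nm{f}_X=\nm{f}_{L^\infty_tH^1}+\nm{f}_{L^2_tW^{1,6}} .
\]
By Sobolev's inequality, this norm controls $\nm{f}_{L^2_tL^\infty}$. The first
lemma is classical (see \cite[Chapter 3]{Tao}), and we recall its proof.

\begin{lemma}\label{lem-nls}
Under (i) or (ii), $u$ is global and $u,\nabla u\in X$.
\end{lemma}

\begin{proof}
Consider the maximal $H^2$ solution and let $Z=L^6_tL^{9/2}$. Estimate
\eqref{strichartz} with $(q,r)=(3,\frac{18}5)$ and the fractional Leibniz rule
give, for $j\in\{0,\frac12,2\}$,
\begin{equation}\label{persist}
 \nm{|\nabla|^ju}_{S^0}\lesssim\nm{|\nabla|^ju(t_0)}_2+|g|\,\nm{u}_Z^2\nm{|\nabla|^ju}_{S^0}.
\end{equation}
In case (i), take $j=\frac12$. Since
$\nm{u}_Z\lesssim\nm{|\nabla|^{1/2}u}_{S^0}$, a continuity argument bounds
$\nm{u}_Z$. In case (ii), the conservation laws bound $u$ in $L^\infty_tH^1$.
The interaction Morawetz inequality for the defocusing NLS \cite{CKSTT} states
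that $\nm{u}_{L^4_tL^4}^4\lesssim\nm{u}_{L^\infty_tL^2}^3\nm{\nabla u}_{L^\infty_tL^2}$,
and so
$\nm{u}_Z\le\nm{u}_{L^4_tL^4}^{2/3}\nm{u}_{L^\infty_tL^6}^{1/3}<\infty$.
In both cases, divide the interval of existence into finitely many pieces on
which $\nm{u}_Z$ is small, and apply \eqref{persist} with $j=0,2$ on each.
\end{proof}

\begin{remark}
Hypotheses (i) and (ii) are used only to show that $\nm{u}_Z<\infty$. Theorems
\ref{main} and \ref{thm-nls} therefore also hold for focusing data below the
ground state threshold of \cite{DHR}.
\end{remark}

\begin{lemma}\label{lem-compare}
For large $N$, we have $\nm{\phi-u}_X\lesssim\lambda^{-1}$.
\end{lemma}

\begin{proof}
For each fixed $N$, conservation of mass bounds $v_N*|\phi|^2$ in
$W^{2,\infty}$, so $\phi$ is a global $H^2$ solution. Let
$F_N(f)=(v_N*|f|^2)f$ and $d=\phi-u$. Then
\begin{gather*}
 (i\partial_t+\Delta)d=F_N(u+d)-F_N(u)+e,\\
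 e(x)=\int v(z)\big(|u(x-z/\lambda)|^2-|u(x)|^2\big)u(x)\,dz .
\end{gather*}
The product rule gives
\[
 \nm{f_1f_2f_3}_{L^1_tH^1}\lesssim\sum_{\{i,j,l\}=\{1,2,3\}}
 \nm{f_i}_{L^\infty_tH^1}\nm{f_j}_{L^2_tL^\infty}\nm{f_l}_{L^2_tL^\infty}.
\]
By translation invariance, the same bound holds for $(v_N*(f_1f_2))f_3$. Put
$M=1+\nm{u}_X+\nm{\nabla u}_X$. Since $\nm{u(\cdot-z)-u}_X\lesssim M|z|$, we get
$\nm{e}_{L^1_tH^1}\lesssim M^3\lambda^{-1}$. Hence, on an interval starting at
$t_0$ on which $\nm{u}_{L^2_tL^\infty}\le\eta$,
\[
 \nm{d}_X\le C_v\big(\nm{d(t_0)}_{H^1}+M^3\lambda^{-1}
 +M\eta\nm{d}_X+M\nm{d}_X^2+\nm{d}_X^3\big).
\]
Choose $\eta=(2C_vM)^{-1}$. By continuity in the right endpoint,
$\nm{d}_X\lesssim\nm{d(t_0)}_{H^1}+\lambda^{-1}$ on this interval, provided the
right side is small. The half-line is a union of finitely many such intervals,
chosen independently of $N$. Since $d(0)=0$, the claim follows by induction.
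\end{proof}

\subsection{Decay Estimates}

\begin{proof}[Proof of Proposition \ref{prop-phi}]
By the two lemmas, $\phi$ is bounded in $L^2_tL^6\cap L^2_tL^\infty$. The
standard product estimate in $H^2\cap L^\infty$ gives
$\nm{F_N(\phi)}_{H^2}\lesssim\omega^2\nm{\phi}_{H^2}$. By Gr\"onwall's
inequality,
\[
 \nm{\phi}_{L^\infty_tH^2}+\nm{F_N(\phi)}_{L^1_tH^2}\lesssim1 .
\]
This bounds $\omega$ and $\nm{\partial_t\phi}_2$ uniformly in time.

For $p\in\{6,\infty\}$, the dispersive estimate and Sobolev's inequality give
\[
 \nm{e^{it\Delta}f}_p\lesssim(1+t)^{-\frac32+\frac3p}\big(\nm{f}_{p'}+\nm{f}_{H^2}\big).
\]
Duhamel's formula and Young's inequality in time then yield
\[
 \nm{\phi}_{L^q_tL^p}\lesssim1+\nm{F_N(\phi)}_{L^1_tL^{p'}}
 \qquad\text{for }(q,p)=(\tfrac32,6)\text{ and }(q,p)=(1,\infty).
\]
For the first pair, the right side is bounded because
$\nm{F_N(\phi)}_{6/5}\lesssim\nm{\phi}_6^2$. It is then bounded for the second
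pair as well, because
$\nm{F_N(\phi)}_1\lesssim\nm{\phi}_3^3\le\nm{\phi}_6^{3/2}$.
\end{proof}

\section{Estimates for the Pair Excitations}

We work with the linear Bogoliubov flow. Let $\Sigma=\operatorname{diag}(1,-1)$,
and define operators $c(t)$ and $s(t)$ on $L^2(\R^3)$ by
\begin{equation}\label{flow}
 \Theta=\begin{pmatrix}c&s\\ \bar s&\bar c\end{pmatrix},\qquad
 i\partial_t\Theta=\Sigma\begin{pmatrix}h&K\\ \bar K&\bar h\end{pmatrix}\Theta,\qquad
 \Theta(0)=\exp\begin{pmatrix}0&k_0\\ \bar k_0&0\end{pmatrix}.
\end{equation}
This is a bounded perturbation of the free evolution, since Young's inequality
gives
\begin{equation}\label{VK}
 \nm{V}_\op+\nm{K}_\op\lesssim\omega^2 .
\end{equation}
Thus $\Theta$ exists globally and is invertible, and $s$ is Hilbert--Schmidt
because $K$ and $k_0$ are. The flow preserves $\Theta^*\Sigma\Theta=\Sigma$, and
hence also $\Theta\Sigma\Theta^*=\Sigma$. In particular,
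\begin{equation}\label{sympl}
 c^*c=1+s^T\bar s,\qquad cc^*=1+ss^*,\qquad cs^T=sc^T .
\end{equation}
By the product rule and \eqref{sympl}, the pair $(sc^T,ss^*)$ solves the linear
system \eqref{eq-sigma}--\eqref{eq-gamma} with the same initial data as
$(\sigma,\gamma)$. Solutions are unique by \eqref{VK} and Gr\"onwall's
inequality, so
\begin{equation}\label{ident}
 \sigma=sc^T,\qquad \gamma=ss^* .
\end{equation}
Write $s_x=s(x,\cdot)$. Then $\sigma(x,\cdot)=cs_x$ and
$\gamma(x,\cdot)=\bar ss_x$, and the first identity in \eqref{sympl} gives
\begin{equation}\label{rows}
 \nm{s_x}_2^2+\nm{\gamma(x,\cdot)}_2^2=\nm{\sigma(x,\cdot)}_2^2 .
\end{equation}
Therefore $\sigma$ controls both $s$ and $\gamma$.

For functions on $\R^6$, we use the norm
\[
 \nm{F}_Y=\nm{F(x,y)}_{L^6_xL^2_y}+\nm{F(x+y,y)}_{L^6_xL^2_y}.
\]
Since $\nm{v_N}_{3/2}\lesssim\lambda$, H\"older's inequality shows that
\begin{equation}\label{holder}
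 \int|v_N(x-y)||F(x,y)|^2\,dxdy+\sup_y\int|v_N(x-y)|\,\nm{F(x,\cdot)}_2^2\,dx
 \lesssim\lambda\nm{F}_Y^2 .
\end{equation}

\begin{prop}\label{prop-pair}
For large $N$ and every $F\in L^2(\R^6)$,
\begin{subequations}
\begin{align}
 \sup_t\big(\nm{s(t)}_2+\nm{c(t)}_\op\big)&\lesssim1,\label{pair-a}\\
 \nm{\sigma}_{L^2_tY}&\lesssim\lambda^{1/2},\label{pair-b}\\
 \nm{(c\otimes c)F}_{L^2_tY}&\lesssim\nm{F}_2 .\label{pair-c}
\end{align}
\end{subequations}
\end{prop}

The proof needs two short lemmas. On functions of $(x,y)$, the symbol $\Delta$
means $\Delta_x+\Delta_y$.

\begin{lemma}\label{lem-Y}
We have $\nm{F}_Y\lesssim\nm{F}_{H^1}$ and, for time-dependent $F$,
\[
 \nm{F}_{L^2_tY}\lesssim\nm{F(0)}_2+\nm{(i\partial_t+\Delta)F}_{L^1_tL^2}.
\]
\end{lemma}

\begin{proof}
Up to a constant, the second part of the $Y$ norm is the first part written in
the rotated variables $(x\mp y)/\sqrt2$. It therefore suffices to treat
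$L^6_xL^2_y$. By Minkowski's inequality this norm is at most the $L^2_yL^6_x$
norm, and the first claim follows from Sobolev's inequality in $x$. Since
$e^{it\Delta_y}$ is unitary on $L^2_y$, estimate \eqref{strichartz} gives
\[
 \nm{e^{it\Delta}F_0}_{L^2_tL^6_xL^2_y}
 \le\nm{e^{it\Delta_x}F_0}_{L^2_yL^2_tL^6_x}\lesssim\nm{F_0}_2 .
\]
The second claim follows from Duhamel's formula and Minkowski's inequality.
\end{proof}

The source $K$ in \eqref{eq-sigma} is large in $L^2$. We remove it with an
elliptic correction, which is a form of the integration by parts in time used
in \cite{GM1}.

\begin{lemma}\label{lem-w}
The function $w=(1-\Delta)^{-1}K$ satisfies
\[
 \nm{w}_2+\nm{\partial_tw}_2\lesssim\omega,\qquad
 \nm{w}_{H^1}\lesssim\lambda^{1/2}\omega .
\]
\end{lemma}

\begin{proof}
By H\"older's inequality,
\[
 \Big|\int v_N(x-y)\phi(x)f(y)F(x,y)\,dxdy\Big|
 \le\omega\nm{f}_2\nm{v_N}_{p'}\nm{F}_{L^2_yL^p_x}.
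\]
The last norm is controlled by $\nm{F}_{H^2}$ if $p=\infty$, and by
$\nm{F}_{H^1}$ if $p=6$. Taking $f=\phi$ gives $\nm{K}_{H^{-2}}\lesssim\omega$
and $\nm{K}_{H^{-1}}\lesssim\lambda^{1/2}\omega$. Taking $f=\partial_t\phi$ and
using the symmetry in $x$ and $y$ gives
$\nm{\partial_tK}_{H^{-2}}\lesssim\omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-pair}]
Since $\Delta w=w-K$, equation \eqref{eq-sigma} becomes
\begin{equation}\label{corrected}
 (i\partial_t+\Delta)(\sigma+w)
 =i\partial_tw+w+V\sigma+\sigma V^T+K\bar\gamma+\gamma K .
\end{equation}
By \eqref{VK}, \eqref{rows} and Lemma \ref{lem-w}, the $L^2$ norm of the right
side is $\lesssim\omega+\omega^2\nm{\sigma}_2$. Proposition \ref{prop-phi} and
Gr\"onwall's inequality give $\sup_t\nm{\sigma}_2\lesssim1$. Now
\eqref{pair-a} follows from \eqref{rows} and \eqref{sympl}.

It also follows that the right side of \eqref{corrected} is bounded in
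$L^1_tL^2$. By the two lemmas,
\[
 \nm{\sigma}_{L^2_tY}\le\nm{\sigma+w}_{L^2_tY}+\nm{w}_{L^2_tY}
 \lesssim1+\lambda^{1/2}\nm{\omega}_{L^2_t},
\]
which proves \eqref{pair-b}.

Finally, $i\partial_tc=-\Delta c+E$, where $E=Vc+K\bar s$ satisfies
$\nm{E}_\op\lesssim\omega^2$. Hence
\[
 (i\partial_t+\Delta)(c\otimes c)F=(E\otimes c+c\otimes E)F
\]
has $L^1_tL^2$ norm $\lesssim\nm{F}_2$, and Lemma \ref{lem-Y} gives
\eqref{pair-c}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The Reduced Dynamics}
We begin with the usual change of frame \cite{Hepp,GV,GM1}. The Weyl operator
$W(t)=e^{-\sqrt N\mathcal A(\phi(t))}$ satisfies
$W^*a_xW=a_x+\sqrt N\phi(x)$. When this shift is inserted into $\mathcal H$,
the linear terms cancel against those from $\partial_tW^*$ because of
\eqref{hartree}. What remains is
\[
 i\partial_t(W^*\pex)=\big(-N\mu+\mathcal Q+\mathcal E\big)W^*\pex ,
\]
where $\mu=\frac12\int(v_N*|\phi|^2)|\phi|^2$ and
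\begin{align*}
 \mathcal Q&=d\Gamma(h)+\frac12\int\big(K(x,y)a_x^*a_y^*+\bar K(x,y)a_xa_y\big)dxdy,\\
 \mathcal E&=\int v_N(x-y)\Big(\frac{\phi(y)a_y^*a_x^*a_x+\bar\phi(y)a_x^*a_xa_y}{\sqrt N}
 +\frac{a_y^*a_x^*a_xa_y}{2N}\Big)dxdy .
\end{align*}
Let $U(t)$ be the unitary solution of $i\partial_tU=\mathcal QU$ with
$U(0)=e^{-\mathcal B(k_0)}$. For fixed $N$, its construction and the associated
domain questions are standard \cite{GV}. The operators $e^{it\mathcal H}$, $W$,
$U$ and their inverses preserve $\bigcap_jD(\cN^j)$. In the interaction picture
of $d\Gamma(-\Delta)$, their generators are bounded by powers of $\cN+1$, and
all derivatives may be taken there, on this space.

The Heisenberg equations for $\mathcal Q$ are \eqref{flow}. Therefore
\begin{equation}\label{b}
 b_x:=U^*a_xU=\alpha_x+a^*(s_x),\qquad \alpha_x:=\int c(x,z)a_z\,dz .
\end{equation}
By \eqref{ident}, the expectations of $a_xa_y$ and $a_y^*a_x$ in $U\Omega$ are
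$\sigma(x,y)$ and $\gamma(x,y)$, just as they are in
$e^{-\mathcal B(k)}\Omega$. The quadratic operator
$e^{-\mathcal B(k)}\cN e^{\mathcal B(k)}$ thus has the same expectation in both
states, namely zero. Hence $e^{\mathcal B(k)}U\Omega$ is a multiple of
$\Omega$, and we can choose $\chi$ so that
\[
 \pap=e^{i\theta}WU\Omega,\qquad \theta(t)=N\int_0^t\mu(\tau)\,d\tau .
\]
With $\pred=e^{-i\theta}U^*W^*\pex$ and $G=U^*\mathcal EU$, we obtain
\begin{equation}\label{reduced}
 \nm{\pex-\pap}=\nm{\pred-\Omega},\qquad
 i\partial_t\pred=G\pred,\qquad \pred(0)=\Omega .
\end{equation}

Define operators $R(t)$ and $S(t)$ from $\F$ to $L^2(\R^6;\F)$ by
\begin{align*}
 (R\xi)(x,y)&=N^{-1/2}|v_N(x-y)|^{1/2}\,b_xb_y\xi,\\
 (S\xi)(x,y)&=|v_N(x-y)|^{1/2}\phi(y)\,b_x\xi,
\end{align*}
and let $J$ be multiplication by $\sgn v_N(x-y)$. Since $G$ is obtained from
$\mathcal E$ by replacing $a$ with $b$,
\begin{equation}\label{factor}
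 G=R^*JS+S^*JR+\tfrac12R^*JR .
\end{equation}

\subsection{Fock Space Estimates}
We split $R=R_0+R_1$, where
\[
 (R_0\xi)(x,y)=N^{-1/2}|v_N(x-y)|^{1/2}\,\alpha_x\alpha_y\xi .
\]
Let $\F_{\le n}$ be the space of vectors with at most $n$ particles, and let
$\nm{\cdot}_{(n)}$ be the norm of an operator restricted to $\F_{\le n}$. From
now on, constants may depend on $n$.

\begin{lemma}\label{lem-factors}
For every $n$ and every time-independent $\zeta\in\F_{\le n}$,
\begin{subequations}
\begin{align}
 \nm{S(t)}_{(n)}&\lesssim\omega(t),\label{S}\\
 \big\lVert\,\nm{R_1(t)}_{(n)}\big\rVert_{L^2_t}&\lesssim\delta,\label{R1}\\
 \nm{R_0(t)}_{(n)}&\lesssim\delta\lambda^{1/2},\label{R0-fixed}\\
 \nm{R_0(t)\zeta}_{L^2_t}&\lesssim\delta\lambda^{-1/2}\nm{\zeta}.\label{R0-smooth}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
On $\F_{\le n}$ we have $\nm{a^*(f)\zeta}\le\sqrt{n+1}\,\nm{f}_2\nm{\zeta}$ and
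$\int\nm{a_x\zeta}^2dx\le n\nm{\zeta}^2$. Together with \eqref{pair-a}, these
give
\begin{equation}\label{number}
 \int\big(\nm{\alpha_x\zeta}^2+\nm{b_x\zeta}^2\big)dx\lesssim\nm{\zeta}^2 .
\end{equation}
Since $|v_N|*|\phi|^2\lesssim\omega^2$, this proves \eqref{S}.

Next, $[\alpha_x,a^*(s_y)]=(cs^T)(x,y)=\sigma(x,y)$, and so
\[
 b_xb_y-\alpha_x\alpha_y=\sigma(x,y)+a^*(s_x)b_y+a^*(s_y)\alpha_x .
\]
Using \eqref{number}, and then \eqref{rows} and \eqref{holder}, we find
\begin{align*}
 \nm{R_1\zeta}^2
 &\lesssim\frac{\nm{\zeta}^2}{N}\Big(\int|v_N(x-y)||\sigma(x,y)|^2dxdy
 +\sup_y\int|v_N(x-y)|\,\nm{s_x}_2^2\,dx\Big)\\
 &\lesssim N^{-1}\lambda\,\nm{\sigma}_Y^2\nm{\zeta}^2 .
\end{align*}
As $N^{-1}\lambda^2=\delta^2$, estimate \eqref{R1} follows from \eqref{pair-b}.

Finally, $\alpha_x\alpha_y\zeta=((c\otimes c)F)(x,y)$, where
$F(x,y)=a_xa_y\zeta$ has norm at most $n\nm{\zeta}$ in $L^2(\R^6;\F)$. The
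bound $\nm{v_N}_\infty\lesssim\lambda^3$ gives
$\nm{R_0\zeta}^2\lesssim N^{-1}\lambda^3\nm{\zeta}^2$, which is
\eqref{R0-fixed}. Now apply \eqref{holder} and \eqref{pair-c} to each component
of $F$ in an orthonormal basis of $\F$, and sum. This gives
$\int\nm{R_0\zeta}^2dt\lesssim N^{-1}\lambda\nm{\zeta}^2$, which is
\eqref{R0-smooth}.
\end{proof}

The operators $S$, $R_0$ and $R_1$ change the particle number by at most two.
Hence \eqref{S}--\eqref{R0-fixed} also hold for their adjoints on
$L^2(\R^6;\F_{\le n})$, and $G$ maps $\F_{\le n}$ into $\F_{\le n+4}$. We also
record that, for time-independent $\zeta\in\F_{\le n}$,
\begin{equation}\label{smooth}
 \nm{R\zeta}_{L^2_t}\lesssim\delta\nm{\zeta},\qquad
 \nm{S\zeta}_{L^2_t}\lesssim\nm{\zeta}.
\end{equation}

\subsection{Estimates for the Error Terms}
In this subsection, all time norms are taken over $I=[0,\delta^{-2}]$. For
continuous $\xi:I\to\F_{\le n}$, set
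\[
 \tn{\xi}=\nm{\xi}_{L^\infty_t}+\delta^{-1}\nm{R\xi}_{L^2_t},\qquad
 (\mathcal L\xi)(t)=-i\int_0^tG(\tau)\xi(\tau)\,d\tau .
\]

\begin{lemma}\label{lem-step}
For every such $\xi$,
\[
 \nm{G\xi}_{L^1_t}\lesssim\delta\lambda^{1/2}\tn{\xi}
 \qquad\text{and}\qquad
 \tn{\mathcal L\xi}\lesssim\delta\,\tn{\xi}.
\]
\end{lemma}

\begin{proof}
Normalize $\tn{\xi}=1$, so that $\nm{R\xi}_{L^2_t}\le\delta$ and
$\nm{R\xi}_{L^1_t}\le|I|^{1/2}\delta=1$. By \eqref{factor},
\[
 G\xi=R^*f+S^*JR\xi,\qquad f=J\big(S\xi+\tfrac12R\xi\big).
\]
Estimate \eqref{S} and Proposition \ref{prop-phi} give
$\nm{f}_{L^1_t}+\nm{f}_{L^2_t}\lesssim1$. Using \eqref{R0-fixed} for $R_0^*f$,
\eqref{R1} for $R_1^*f$ and \eqref{S} for the last term, we get
\[
 \nm{G\xi}_{L^1_t}\lesssim\delta\lambda^{1/2}\nm{f}_{L^1_t}+\delta\nm{f}_{L^2_t}
 +\nm{\omega}_{L^2_t}\nm{R\xi}_{L^2_t}\lesssim\delta\lambda^{1/2}.
\]
This is the first claim.

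For the second claim, test against a unit vector $\zeta\in\F_{\le n+4}$. By
\eqref{smooth},
\[
 |\langle\zeta,(\mathcal L\xi)(t)\rangle|
 \le\nm{R\zeta}_{L^2_t}\nm{f}_{L^2_t}+\nm{S\zeta}_{L^2_t}\nm{R\xi}_{L^2_t}\lesssim\delta .
\]
Thus $\nm{\mathcal L\xi}_{L^\infty_t}\lesssim\delta$, and \eqref{R1} gives
$\nm{R_1\mathcal L\xi}_{L^2_t}\lesssim\delta^2$. It remains to treat $R_0$.
Minkowski's inequality, \eqref{R0-smooth} and the first claim give
\[
 \nm{R_0\mathcal L\xi}_{L^2_t}
 \le\int_I\nm{R_0(t)G(\tau)\xi(\tau)}_{L^2_t}\,d\tau
 \lesssim\delta\lambda^{-1/2}\cdot\delta\lambda^{1/2}=\delta^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\xi_j=\mathcal L^j\Omega$, which takes values in $\F_{\le4j}$. We have
$\tn{\Omega}\lesssim1$ by \eqref{smooth}. Lemma \ref{lem-step} and induction
then give
\begin{equation}\label{terms}
 \tn{\xi_j}\lesssim_j\delta^j,\qquad
 \nm{G\xi_j}_{L^1_t}\lesssim_j\lambda^{1/2}\delta^{j+1}.
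\end{equation}
The partial sum $\Xi_n=\xi_0+\dots+\xi_n$ satisfies $\Xi_n(0)=\Omega$ and
$i\partial_t\Xi_n=G\Xi_n-G\xi_n$. Since $G$ is symmetric, \eqref{reduced} yields
\[
 \frac{d}{dt}\nm{\pred-\Xi_n}^2=2\operatorname{Im}\langle\pred-\Xi_n,G\xi_n\rangle .
\]
Consequently,
\begin{equation}\label{remainder}
 \nm{\pred-\Xi_n}_{L^\infty_t}\le\nm{G\xi_n}_{L^1_t}\lesssim_n\lambda^{1/2}\delta^{n+1}.
\end{equation}
Fix an integer $n\ge\beta/(1-2\beta)$, so that $\lambda^{1/2}\delta^n\le1$. For
$t\in I$ we conclude that
\[
 \nm{\pex(t)-\pap(t)}\le\nm{\pred(t)-\Xi_n(t)}+\sum_{j=1}^n\nm{\xi_j(t)}\lesssim\delta .
\]
For $t>\delta^{-2}$, the left side is at most $2\le2\delta^2t$. This proves
\eqref{main-est}.
\end{proof}

\section{Application: Derivation of the Focusing NLS in $\R^3$}

As in \cite{RS}, we recover a factorized state from a coherent one at the cost
of a factor $N^{1/4}$. We can afford this for every $\beta<\frac12$, because
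\eqref{remainder} is smaller than any given power of $N^{-1}$ when $n$ is large.

\begin{proof}[Proof of Theorem \ref{thm-nls}]
Take $k_0=0$ and $t\in I$, and let $\Pi_N$ be the projection onto the
$N$-particle sector. Then $\Pi_N\pex=\kappa_N\Psi_N$, where
$\kappa_N=(e^{-N}N^N/N!)^{1/2}\gtrsim N^{-1/4}$.

Let $q=1-|\phi\rangle\langle\phi|$ and $\cN_q=d\Gamma(q)\le\cN$. The operator
$\cN_q$ commutes with $\Pi_N$, and it commutes with $W$ because $q\phi=0$.
Writing $\pex=e^{i\theta}WU\big(\Xi_n+(\pred-\Xi_n)\big)$, we obtain
\[
 \kappa_N\nm{\cN_q^{1/2}\Psi_N}\le\nm{\cN^{1/2}U\Xi_n}+N^{1/2}\nm{\pred-\Xi_n}.
\]
By \eqref{remainder}, the second term is bounded if $n$ is large enough in
terms of $\beta$. The square of the first term is $\int\nm{b_x\Xi_n}^2dx$,
which is bounded by \eqref{number} and \eqref{terms}. Hence
\[
 \Tr\big(q\gamma_N^{(1)}\big)=N^{-1}\nm{\cN_q^{1/2}\Psi_N}^2\lesssim N^{-1/2}.
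\]
The standard inequality
$\Tr\big|\gamma_N^{(1)}-|\phi\rangle\langle\phi|\big|\le2\big(\Tr q\gamma_N^{(1)}\big)^{1/2}$
now gives an error $O(N^{-1/4})$. By Lemma \ref{lem-compare}, replacing $\phi$
with $u$ adds $O(N^{-\beta})$.
\end{proof}

\end{document}
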